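\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\AAA{\mathrm A}
\def\HHH{\mathrm H}
\def\EEE{\mathrm E}
\def\FF{\mathcal F}
\def\LL{\mathcal L}
\def\qol{\mathfrak q}
\def\Div{\operatorname{Div}}

\begin{document}

\title{Smooth Geometric Evolutions of Sixth Order in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gradient flow of the functionals
$$
\FF(\varphi)=\int_M\beta\,|\nabla^m\nu|^2+G(|\AAA|)\,d\mu
$$
on closed hypersurfaces immersed in $\R^{n+1}$. For constant $G$, Mantegazza proved that no singularity forms if $m>[n/2]$, a condition which makes the order of the flow grow with the dimension.

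We remove this condition by a choice of the potential $G$. For every $n\geq2$, $m\geq2$ and $p>n$ we exhibit a convex function $G$, comparable with $1+|\AAA|^p$, for which every initial hypersurface evolves smoothly for all time and converges to a critical point. Order six is therefore enough in all dimensions.

For $\beta=0$ the flow has order four, and we obtain a unique global solution with bounded curvature in every dimension. For surfaces, we prove that the flow of $\int_M(1+|\AAA|^2)^{p/2}\,d\mu$ is smooth and convergent for every $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

De~Giorgi~\cite{DG} proposed to approximate singular geometric flows by gradient flows of functionals containing so many derivatives of the curvature that singularities cannot form. Mantegazza~\cite{Ma} showed that
$$
\FF_m(\varphi)=\int_M1+|\nabla^m\nu|^2\,d\mu
$$
is such a functional when $m>[n/2]$. Here $\varphi:M\to\R^{n+1}$ is an immersion of a closed $n$--manifold, with unit normal $\nu$ and second fundamental form $\AAA$. The flow has order $2m+2$, hence at least $n+3$. For $2m\leq n$ the statement is false, since spheres collapse. In~\cite[Sec.~9.2]{Ma} it is asked whether the order can be lowered by means of non--quadratic terms such as $|\AAA|^p$ with $p>n$.

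We consider the functionals
\begin{equation}\label{func}
\FF(\varphi)=\int_M\beta\,|\nabla^m\nu|^2+G(|\AAA|)\,d\mu\,,
\end{equation}
where $G$ is smooth and even, with $\inf G>0$. Our main result (Theorem~\ref{main}) is that, for a class of potentials which we call \emph{admissible}, \emph{the flow is smooth for all time, with uniform bounds on all the derivatives of the curvature, for every $m\geq2$, every $\beta>0$, every dimension $n$ and every initial immersion}. If $G$ is analytic, the flow converges to a critical point (Theorem~\ref{conv}). An example, for $p>\max\{n,2\}$, is given by
\begin{equation}\label{example}
G(0)=1\,,\qquad G'(s)=s+\sum_{j=0}^\infty L^{j(p-2)}\frac{s^{2N+1}}{(L^{2j}+s^2)^N}\,,
\end{equation}
where $N\geq p-1$ is an integer and $L$ is large, depending only on $n$, $m$, $N$. This function is analytic, convex and comparable with $1+s^p$. Taking $m=2$, we get in each dimension a flow of order six which never becomes singular. The potential can also be taken equal to $1$ on any prescribed interval $[0,K]$. The flow is then that of $\FF_m$ until the curvature reaches $K$, and it continues smoothly afterwards.

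The remaining case $m=1$ amounts to $\beta=0$, because $|\nabla\nu|=|\AAA|$, and the flow has order four. For admissible $G$ with $G''>0$ we prove that it has a unique global solution of class $C^{1,1}$, with uniformly bounded curvature, in every dimension (Theorem~\ref{weak}). For $n=2$ we obtain smoothness without admissibility, in particular for $G=(1+s^2)^{p/2}$ and every $p>2$ (Theorem~\ref{surf}).

The theorem of~\cite{Ma} has been extended in several directions. Eminenti and Mantegazza~\cite{EM} treated the original functionals of De~Giorgi, Jia and Wang~\cite{JW} considered Riemannian ambient spaces, and Mantegazza and Pozzetta~\cite{MP} proved full convergence. Bellettini, Mantegazza and Novaga~\cite{BMN} showed that such flows approximate the mean curvature flow up to its first singularity. In all these works the order grows with the dimension. For the fourth order flow of $\int|\AAA|^2\,d\mu$ there are lifespan estimates and results for small data, see~\cite{KS,FHT}. Weak flows of non--quadratic energies have been constructed for curves~\cite{BHV,OW}. Kuwert, Lamm and Li~\cite{KLL} proved that the critical surfaces of $\int(1+|\AAA|^2)^{p/2}\,d\mu$ are smooth. We know of no earlier result giving global regularity for all initial data with an order independent of $n$.

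A bound on $\int|\AAA|^p\,d\mu$ controls the Sobolev constants, but when $2m\leq n$ it does not make the equation subcritical, and we cannot rely on the interpolation scheme of~\cite{Ma} to bound the curvature. We ask instead that $G$ be almost quadratic near a sparse sequence of levels $R_j$, and let it grow quickly between them. At the first point where $|\AAA|$ reaches $R_j$, the equation is a small perturbation of a linear one. A H\"older estimate at that single point forces $|\AAA|\geq R_j/2$ on a set of measure $cR_j^{-n}$, and this costs more energy than is available.

That linearity at infinity gives $L^\infty$ bounds without a maximum principle is an idea of Chipot and Evans~\cite{CE} for variational integrals, and of Caffarelli and Muler~\cite{CM} for the Cahn--Hilliard equation. In those works the potential is asymptotically quadratic. For us quadratic growth is too weak to prevent collapse, which is the reason for using infinitely many levels.

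Two natural questions are not settled here: the case of the exact power $G=1+s^p$ when $2m\leq n$, and the smoothness of the fourth order flows when $n\geq3$. We return to them in the last section.

\section{Notation and Preliminaries}

The manifold $M$ is closed and connected. We denote by $g$, $\mu$, $\nabla$, $\Delta$ the induced metric, measure, connection and Laplacian. The components of $\AAA$ are $h_{ij}=-\langle\nu,\partial_i\partial_j\varphi\rangle$, and $\HHH$ is its trace. If $M$ is not orientable, these objects and the normal velocity $V=\langle\partial_t\varphi,\nu\rangle$ are defined locally up to a common sign, which plays no role. Euclidean derivatives are written $D$, $\partial_i$, $\Delta_0$.

The symbol $\qol^s_l$ stands for a universal linear combination of contractions of products $\nabla^{i_1}\AAA*\dots*\nabla^{i_k}\AAA$ with $k\geq l$ factors and $\sum(i_a+1)=s$. We shall use Simons' identity $\Delta h_{ij}=\nabla_i\nabla_j\HHH+\qol^3_3$ and Hamilton's inequalities (see~\cite[Sec.~12]{Ha} and~\cite[Prop.~5.1]{Ma}). For any tensor $Y$ and $1\leq j\leq s$ they read
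\begin{equation}\label{ham}
\|\nabla^jY\|_{L^{2s/j}}\leq C\|\nabla^sY\|_{L^2}^{j/s}\|Y\|_{L^\infty}^{1-j/s}\,,\qquad
\|\nabla^jY\|_{L^2}\leq C\|\nabla^sY\|_{L^2}^{j/s}\|Y\|_{L^2}^{1-j/s}\,,
\end{equation}
with constants independent of the metric. The first one, for $Y=\nu$, gives
\begin{equation}\label{A2m}
\int_M|\AAA|^{2m}\,d\mu\leq C(n,m)\int_M|\nabla^m\nu|^2\,d\mu\,.
\end{equation}

On the graph of a function $u$, with $W=\sqrt{1+|Du|^2}$, we have
$$
d\mu=W\,dx\,,\quad h_{ij}=-\frac{u_{ij}}W\,,\quad\Gamma^k_{ij}=\frac{u_ku_{ij}}{W^2}\,,\quad u_t=WV\,,\quad|\AAA|\leq|D^2u|\leq W^3|\AAA|\,,
$$
and, for every symmetric tensor $S$,
\begin{equation}\label{divdiv}
W\nabla_i\nabla_jS^{ij}=\partial_i\partial_j(WS^{ij})+\partial_i(W\Gamma^i_{jk}S^{jk})\,.
\end{equation}
A \emph{monomial of order $s$ with $l$ factors} is an expression $c(Du)D^{j_1}u\cdots D^{j_l}u$, with $c$ smooth, $j_a\geq2$ and $\sum(j_a-1)=s$. By induction,
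\begin{equation}\label{mono}
\nabla^k\AAA=-W^{-1}D^{k+2}u+\text{monomials of order $k+1$ with at least two factors.}
\end{equation}
Throughout the paper $\alpha=1/(n+4)$.

\begin{lemma}\label{graph}
There are $\varepsilon_1,C>0$, depending only on $n$, with the following property. Let $\varphi_t$, $t\in[-t_0,0]$, be a continuous, piecewise smooth family of immersions with $|\AAA|\leq1$ and $\iint V^2\,d\mu\,dt\leq\varepsilon$, where $\varepsilon t_0\leq\varepsilon_1$. Given $q\in M$, choose coordinates in which $\varphi_0(q)=0$ and $\nu(q,0)=e_{n+1}$. Then the sheet through $q$ is the graph of a function $u$ on $B_{1/4}\times[-t_0,0]$, with
$$
|Du|\leq1\,,\qquad|D^2u|\leq3\,,\qquad\|u(\cdot,t)-u(\cdot,0)\|_{C^1}\leq C(\varepsilon|t|)^\alpha\,.
$$
In particular, $|Du(x,t)|\leq C(|x|+|t|)^\alpha$ if $\varepsilon\leq1$.
\end{lemma}

\begin{proof}
Follow backwards in time the point of the sheet lying on the vertical axis, for as long as the slope there is at most $1/4$. Where $|Du|\leq1$ we have $|D^2u|\leq2^{3/2}$. Hence at each such time the graph extends along rays to all of $B_{1/4}$, with $|Du|<1$. As $\iint u_t^2\,dx\,dt\leq2\varepsilon$, the function $w=u(\cdot,t)-u(\cdot,0)$ satisfies $\|w\|_{L^2}^2\leq2\varepsilon|t|$ and $|D^2w|\leq6$. By interpolation, $\|w\|_{C^1}\leq C\|w\|_{L^2}^{2/(n+4)}\leq C(\varepsilon|t|)^\alpha$. For small $\varepsilon_1$ the slope on the axis thus stays below $1/8$, and the construction reaches $t=-t_0$.
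\end{proof}

\section{First Variation and Small Time Existence}

Under a normal variation with velocity $V$,
\begin{equation}\label{evol}
\begin{gathered}
\partial_tg=2V\AAA\,,\qquad\partial_t\,d\mu=V\HHH\,d\mu\,,\\
\partial_th_{ij}=-\nabla_i\nabla_jV+Vh_{ik}h^k_j\,,\qquad\partial_t\Gamma=\nabla V*\AAA+V*\nabla\AAA\,.
\end{gathered}
\end{equation}
Since $G$ is smooth and even, $z\mapsto G(|z|)$ is smooth on symmetric matrices. We set
$$
\gamma=G'(|\AAA|)/|\AAA|\,,\qquad T=\gamma\AAA\,,\qquad Z_0=G(|\AAA|)\HHH-\gamma\operatorname{tr}\AAA^3\,.
$$
Thus $T$ is the gradient of this function at $\AAA$. Its Hessian $\mathcal H$ has eigenvalues $G''(|\AAA|)$ and $\gamma$.

\begin{prop}
The first variation of $\FF$ is $\int_M\EEE V\,d\mu$, where
\begin{equation}\label{first}
\EEE=-\nabla_i\nabla_jS^{ij}+Z\,,\qquad S=T+2\beta\bigl((-\Delta)^{m-1}\HHH\bigr)g\,,\qquad Z=Z_0+\beta\,\qol^{2m+1}_3\,.
\end{equation}
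\end{prop}

\begin{proof}
By~\eqref{evol}, $\partial_tG(|\AAA|)=-T^{ij}\nabla_i\nabla_jV-\gamma V\operatorname{tr}\AAA^3$, which accounts for $T$ and $Z_0$. The rest is~\cite[Thm.~3.7]{Ma}, except that we have to count the factors.

By the Gauss--Weingarten relations, the tangential part of $\nabla^m\nu$ is $\nabla^{m-1}\AAA+\qol^m_3$ and its normal part is $\qol^m_2$. Hence $|\nabla^m\nu|^2=|\nabla^{m-1}\AAA|^2+\qol_4^{2m}$. The variation of its integral is therefore $-2\int\langle\nabla^{m-1}\AAA,\nabla^{m+1}V\rangle\,d\mu$, plus terms which are at least cubic in $\AAA$. Integrating by parts, commuting derivatives and using the Codazzi equations, we get $\int(2(-\Delta)^m\HHH+\qol_3^{2m+1})V\,d\mu$.
\end{proof}

The gradient flow is $\partial_t\varphi=-\EEE\nu$. Along it
\begin{equation}\label{energy}
\FF(\varphi_t)+\int_0^t\!\!\int_M\EEE^2\,d\mu\,ds=\FF(\varphi_0)\,,
\end{equation}
and in particular the area stays bounded.

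If $m\geq2$ and $\beta>0$, then $\EEE$ equals $2\beta(-\Delta)^m\HHH$ plus a smooth function of $\AAA,\dots,\nabla^{2m-2}\AAA$. So every smooth immersion has a unique smooth evolution for a short time (see~\cite[Sec.~4]{Ma} and~\cite{MM}). The same holds if $\beta=0$ and $G''>0$, because the equation for a normal graph is then quasilinear and strongly parabolic of order four (see~\cite[Ch.~8]{Lu}).

\section{Admissible Potentials}

Let $\eta=\eta(n,m)\in(0,1/8]$ be the constant of Lemma~\ref{key} below. For the flows with $\beta=0$ we use its value for $m=2$.

\begin{dfn}
A number $R>0$ is a \emph{linear level} of $G$, with constant $C_*\geq1$, if $\Lambda=G'(R)/R\geq0$ and
\begin{equation}\label{level}
|G'(s)-\Lambda s|\leq\eta\Lambda(R-s)\,,\qquad|G''(s)|\leq C_*\Lambda\qquad\text{for }0\leq s\leq R\,.
\end{equation}
The potential $G$ is \emph{admissible} if it has linear levels $R_j\to\infty$, all with the same constant, whose slopes satisfy $\Lambda_jR_j^{2-n}\to\infty$.
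\end{dfn}

The first inequality confines the graph of $G'$ to a narrow cone with vertex above $R$. It does not ask $G''$ to be almost constant on $[0,R]$. Admissibility is preserved by multiplying $G$ by a positive constant and by adding $a+bs^2$ with $a,b\geq0$.

\begin{prop}\label{exist}
Let $p>\max\{n,2\}$.
\begin{enumerate}
\item For large $L$ the function~\eqref{example} is admissible, analytic, comparable with $1+s^p$, and satisfies $G''\geq1$.
\item For every $K>0$ there is a convex admissible potential comparable with $1+s^p$ and equal to $1$ on $[0,K]$.
\item If $n\geq3$ and $\omega\geq1$ is nondecreasing and unbounded, there is a convex admissible potential with $G(s)\leq C(1+s^n\omega(s))$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi$ be smooth and even, with $\chi(0)=0$, $\chi(\infty)=1$ and
$$
0\leq\chi'(x)\leq C\min\{x^{2N-1},x^{-3}\}\qquad\text{for }x>0\,.
$$
We use either $\chi(x)=x^{2N}/(1+x^2)^N$ or a function vanishing on $[0,1]$. Given $a>0$, $b\geq0$ and numbers $c_i>0$ with $c_{i+1}\leq L^{N-1}c_i$, we put $a_i=aL^i$ and
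$$
G(0)=1\,,\qquad G'(s)=bs+s\sum_{i\geq0}c_i\,\chi(s/a_i)\,.
$$
With the first choice of $\chi$ the series converges in a complex strip. With the second it is locally finite.

We claim that $R=\sqrt L\,a_j$ is a linear level if $L$ is large, depending only on $\chi$, $N$ and $\eta$. Let $\Sigma=\sum_{i\leq j}c_i$. For large $L$ we have $\Lambda\geq b+\Sigma/2$. Moreover,
$$
\Lambda s-G'(s)=\sum_ic_id_i(s)\,,\qquad d_i(s)=s\bigl(\chi(R/a_i)-\chi(s/a_i)\bigr)\geq0\,.
$$
Let $i\leq j$. If $s\geq R/2$, the bound on $\chi'$ gives $d_i\leq C(a_i/R)^2(R-s)$. If $s\leq R/2$, then $d_i\leq s(1-\chi(s/a_i))\leq Ca_i$. In both cases $d_i\leq CL^{-1/2}(R-s)$. For $i>j$ we have $d_i\leq C(R/a_i)^{2N}(R-s)$, and
$$
\sum_{i>j}c_i(R/a_i)^{2N}\leq c_j\sum_{k\geq1}L^{k(N-1)-(2k-1)N}\leq2c_j/L\,.
$$
Hence $|G'(s)-\Lambda s|\leq CL^{-1/2}\Lambda(R-s)$. Since $0\leq\chi+x\chi'\leq C\min\{1,x^{2N}\}$, we also get $b\leq G''\leq b+C\Sigma\leq C\Lambda$ on $[0,R]$. This proves the claim, and shows that $\Lambda$ is comparable with $b+\Sigma$.

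The function $G'(s)/s$ is nondecreasing. So for $c_i=L^{i(p-2)}$ it is comparable with $s^{p-2}$ for large $s$. We obtain (1) with $a=b=1$ and the first $\chi$, and (2) with $a=K$, $b=0$ and the second. For (3) take $N=n$ and $c_i=L^{i(n-2)}\min_{k\leq i}2^{i-k}\omega(a_k)$.
\end{proof}

\section{Estimates for Linear Equations}

Let $m\geq2$ and, for $\theta\in[0,1]$,
$$
\LL_\theta=(1-\theta)\Delta_0^2+\theta(-\Delta_0)^{m+1}\,.
$$
The constants of this section depend only on $n$, $m$ and the number of derivatives involved. It is essential that they do not depend on $\theta$. For $P=(P_0,P_1,P_2)$ we write
$$
\Div P=P_0+\partial_iP_1^i+\partial_i\partial_jP_2^{ij}\,.
$$
We say that $w$ is a \emph{regular} solution of $w_t+\LL_\theta w=\Div P$ if all the space derivatives of $w$ and $P$ are bounded, and those of $w$ are Lipschitz in time. These bounds are used only qualitatively.

\begin{lemma}\label{interior}
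If $f\in L^2$ solves $f_t+\LL_\theta f=0$ in $B_{1/2}\times(-1,0)$, then $|D^jf|+|f_t|\leq C_j\|f\|_{L^2}$ in $B_{1/4}\times(-1/2,0)$, for every $j$.
\end{lemma}

\begin{proof}
Let $p_\theta(\xi)$ be the symbol of $\LL_\theta$, and let $\mathcal K_\theta(\cdot,t)$ be the inverse Fourier transform of $e^{-tp_\theta}$. Since $p_\theta\geq|\xi|^4-1$, each $D^j\mathcal K_\theta$ is bounded for $1/4\leq t\leq1$. Since $|D^lp_\theta|\leq C|\xi|^{-l}p_\theta$, for $0<t\leq1$ we have
$$
|D_\xi^{2l}(\xi^{\otimes j}e^{-tp_\theta})|\leq C(1+|\xi|)^{j-2l}\,.
$$
This is integrable for large $l$, so $|x|^{2l}D^j\mathcal K_\theta$ is bounded. Thus $|D^j\mathcal K_\theta|\leq C_j$ whenever $t\leq1$ and either $t\geq1/4$ or $|x|\geq1/12$.

By mollification we can assume that $f$ is smooth. Take a cutoff $\zeta$ supported in $B_{1/2}\times(-1,0]$ and equal to $1$ on $B_{1/3}\times[-3/4,0]$. Then $(\partial_t+\LL_\theta)(\zeta f)$ is a finite sum of space derivatives of terms $cf$, where $c$ is bounded and vanishes on the latter set. Duhamel's formula gives the bound on $D^jf$, and the equation gives the one on $f_t$.
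\end{proof}

\begin{lemma}\label{high}
Let $w$ be a regular solution of $w_t+\LL_1w=\Div P$ in $B_1\times(-1,0]$, with $|P_0|+|P_1|\leq N$ and $|P_2|\leq N(|x|+|t|)^\alpha$. Then
$$
|D^jw(0,0)|\leq C(\|D^2w\|_{L^\infty}+N)\qquad\text{for }2\leq j\leq2m\,.
$$
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Let $v$ be the solution with source $\Div(\zeta P)$ and $v(\cdot,-1)=0$ given by Duhamel's formula. By scaling, for $0<t\leq1$,
$$
\int|D^l\mathcal K_1|\,dx\leq Ct^{-\frac l{2m+2}}\,,\qquad\int|D^{2m+2}\mathcal K_1|\,(|x|+t)^\alpha\,dx\leq Ct^{-1+\frac\alpha{2m+2}}\,.
$$
The first bound is integrable in time for $l\leq2m+1$, and so is the second. Hence $|D^jv(0,0)|\leq CN$ for $j\leq2m$. As $4\leq2m+1$, we also have $\|D^2v\|_{L^\infty}\leq CN$. It remains to apply Lemma~\ref{interior} to $D^2(w-v)$.
\end{proof}

For the next estimate we fix $\kappa\in[0,1]$ and use cylinders adapted to $\LL_\kappa$,
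$$
Q_r=B_r\times(-\tau(r),0]\,,\qquad\frac1{\tau(r)}=\frac{1-\kappa}{r^4}+\frac\kappa{r^{2m+2}}\,.
$$
For $r,\vartheta\in(0,1]$ we have $\tau(r)\leq r^4$ and $\vartheta^{2m+2}\tau(r)\leq\tau(\vartheta r)\leq\vartheta^4\tau(r)$. We denote by $\|f\|_r$ the square root of the mean of $|f|^2$ on $Q_r$.

\begin{lemma}\label{key}
There is $\eta=\eta(n,m)\in(0,1/8]$ with the following property. Let $w$ be a regular solution of $w_t+\LL_\kappa w=\Div P$ in $Q_{1/4}$, with $D^2w(0,0)=0$ and
$$
|D^2w|+|P_0|+|P_1|\leq N\,,\qquad|P_2|\leq\eta|D^2w|+N(|x|+|t|)^\alpha\,.
$$
Then $\|D^2w\|_r\leq CNr^\alpha$ for all $r\leq1/4$.
\end{lemma}

\begin{proof}
We run a Campanato iteration on $e(r)=\min_z\|D^2w-z\|_r$, where $z$ ranges over constant matrices. The function $\widetilde w(y,s)=r^{-2}w(ry,\tau(r)s)$ solves $\widetilde w_s+\LL_\theta\widetilde w=\Div\widetilde P$ in $B_1\times(-1,0]$, with
$$
\theta=\kappa\,\tau(r)r^{-2m-2}\,,\qquad\widetilde P_i=\tau(r)r^{-2-i}P_i\,,\qquad|\widetilde P_i|\leq r^{2-i}|P_i|\,.
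$$
Extend $\widetilde P$ by zero, and let $v$ solve the same equation in $\R^n\times(-1,0)$ with $v(\cdot,-1)=0$. Since $p_\theta\geq|\xi|^4-1$, the energy inequality gives
$$
\|D^2v\|_{L^2}\leq C\|\widetilde P\|_{L^2}\leq C(\eta\|D^2w\|_r+Nr^\alpha)\,.
$$
By Lemma~\ref{interior}, the Lipschitz constant of $D^2(\widetilde w-v)$ in $B_{1/4}\times(-1/2,0)$ is at most $C(e(r)+\|D^2v\|_{L^2})$. For $\vartheta\leq1/4$, the image of $Q_{\vartheta r}$ lies in $B_\vartheta\times(-\vartheta^4,0]$ and has measure at least $c\,\vartheta^{n+2m+2}$. Therefore
$$
e(\vartheta r)\leq C\vartheta\,e(r)+C_\vartheta(\eta\|D^2w\|_r+Nr^\alpha)\,.
$$

Fix $\vartheta$ with $C\vartheta^{1-\alpha}\leq1/2$, and set
$$
r_i=\vartheta^i/4\,,\qquad X=\sup_ir_i^{-\alpha}\|D^2w\|_{r_i}\,,\qquad Y=\sup_ir_i^{-\alpha}e(r_i)\,.
$$
Both suprema are finite, because $D^2w$ is Lipschitz and vanishes at the origin. The last inequality yields $Y\leq C(\eta X+N)$. The means $z_i$ of $D^2w$ on $Q_{r_i}$ tend to zero and satisfy $|z_{i+1}-z_i|\leq Ce(r_i)$. So $|z_i|\leq CYr_i^\alpha$, whence $X\leq CY\leq C(\eta X+N)$. If $C\eta\leq1/2$ we get $X\leq CN$. The intermediate radii follow by comparison with the next larger $r_i$.
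\end{proof}

\section{A Priori Estimates}

We now show that the curvature cannot reach a linear level if the energy is small at the corresponding scale.

\begin{prop}\label{apriori}
Let $m\geq2$ and $\beta>0$. Let $R$ be a linear level of $G$ with slope $\Lambda$ and constant $C_*$, and set
$$
\Theta=\Lambda+2\beta R^{2m-2}\,,\qquad\kappa=2\beta R^{2m-2}/\Theta\,.
$$
There are $\varepsilon_0,\delta\in(0,1)$, depending only on $n$, $m$ and $C_*$, with the following property. Suppose that the initial immersion satisfies
\begin{equation}\label{hyp}
\FF\leq\varepsilon_0\Theta R^{2-n}\,,\quad G(0)\leq\Theta R^2\,,\quad|\EEE|\leq\Theta R^3\,,\quad|\nabla^k\AAA|<R^{k+1}\ \ (0\leq k\leq2m-2)\,.
\end{equation}
Then, as long as the flow is smooth,
\begin{equation}\label{concl}
|\nabla^k\AAA|<R^{k+1}\sigma^{-k}\quad\text{for }0\leq k\leq2m-2\,,\qquad\text{where }\sigma=\delta\kappa^{\frac1{2m-2}}\,.
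\end{equation}
\end{prop}

\begin{proof}
The constants $C$ depend only on $n$, $m$ and $C_*$, unless otherwise stated.

\smallskip
\emph{Step 1: normalization.} We replace $\varphi$ by $R\varphi$, $t$ by $\Theta R^4t$ and $G(s)$ by $G(Rs)/(\Theta R^2)$. This gives the gradient flow of a functional~\eqref{func} with $2\beta=\kappa$, whose value is the old one divided by $\Theta R^{2-n}$. With $\lambda=1-\kappa$, on $[0,1]$ we now have
\begin{equation}\label{norm}
|G'(s)-\lambda s|\leq\eta\lambda(1-s)\,,\qquad G+|G''|+|G'(s)/s|\leq C\,.
\end{equation}
We extend the flow to negative times by keeping it equal to the initial immersion. Then $V=-\EEE+F$, where the forcing term satisfies $|F|\leq1$ by~\eqref{hyp}. By~\eqref{energy}, $\FF\leq\varepsilon_0$ at all times and $\iint V^2\,d\mu\,dt\leq\varepsilon_0$.

Suppose that~\eqref{concl} fails. Then there is a first time at which $\sigma^k|\nabla^k\AAA|=1$ at some point $q$, for some $k\leq2m-2$. We translate this time to $0$. Assuming $\varepsilon_0\leq\varepsilon_1$, Lemma~\ref{graph} gives a graph $u$ on $B_{1/4}\times[-1,0]$ centered at $q$, with
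\begin{equation}\label{tilt}
|Du|\leq C(|x|+|t|)^\alpha\,.
\end{equation}
By~\eqref{mono} and induction, $|D^ju|\leq C\sigma^{2-j}$ for $2\leq j\leq2m$. So a monomial of order $s$ with $l$ factors, containing only these derivatives, is bounded by $C\sigma^{l-s}$.

\smallskip
\emph{Step 2: the equation of the graph.} We claim that
\begin{equation}\label{pde}
u_t+\kappa(-\Delta_0)^{m+1}u=\partial_i\partial_j(WT^{ij})+\Div P\,,
\end{equation}
with
\begin{equation}\label{Pbound}
|P_0|+|P_1|\leq C\delta^{2-2m}\,,\qquad|P_2|\leq C\delta^{2-2m}|Du|\,.
\end{equation}
Indeed, by~\eqref{mono},
$$
Wg^{ij}(-\Delta)^{m-1}\HHH=c^{ij}(Du)\cdot D^{2m}u+M^{ij}\,,\qquad c^{ij}(0)\cdot D^{2m}u=\delta^{ij}(-\Delta_0)^mu\,,
$$
where $M^{ij}$ is a sum of monomials of order $2m-1$ with at least two factors. Thus~\eqref{divdiv} and~\eqref{first} give~\eqref{pde} with
$$
P_2=\kappa\,(c(Du)-c(0))\cdot D^{2m}u\,,\qquad P_1^i=W\Gamma^i_{jk}S^{jk}+\kappa\,\partial_jM^{ij}\,,\qquad P_0=W(F-Z)\,.
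$$
The monomials of $\partial_jM^{ij}$ have order $2m$ and at least two factors. Those of $\qol_3^{2m+1}$ have order $2m+1$ and at least three. None of them contains more than $2m$ derivatives of $u$ in one factor, so all are bounded by $C\sigma^{2-2m}$. Since $\kappa\sigma^{2-2m}=\delta^{2-2m}$, the claim follows from~\eqref{norm}.

\smallskip
\emph{Step 3: the case $k\geq1$.} By~\eqref{norm}, $|\partial_j(WT^{ij})|\leq C/\sigma$, and we add this term to $P_1^i$. Take $K\geq1$ with $K\delta\leq1/4$, and put
$$
r=K\sigma\,,\qquad\tau=r^{2m+2}/\kappa=(K\delta)^{2m-2}r^4\,,\qquad w(y,s)=r^{-2}u(ry,\tau s)\,.
$$
Then $w_s+\LL_1w=\Div\widetilde P$ in $B_1\times(-1,0]$, with $\widetilde P_i=(K\delta)^{2m-2}r^{2-i}P_i$. Using~\eqref{tilt}, \eqref{Pbound} and $r\leq K\delta$, we find
$$
|\widetilde P_0|+|\widetilde P_1|\leq CK^{2m-1}\delta\,,\qquad|\widetilde P_2|\leq CK^{2m-1}\delta^\alpha(|y|+|s|)^\alpha\,.
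$$
Lemma~\ref{high} gives $|D^{k+2}u(0,0)|\leq Cr^{-k}(1+K^{2m-1}\delta^\alpha)$. Hence, by~\eqref{mono},
$$
1=\sigma^k|\nabla^k\AAA|(q,0)\leq CK^{-1}(1+K^{2m-1}\delta^\alpha)+C\delta\,.
$$
This is false if we choose first $K$ large and then $\delta$ small. We fix such a $\delta$, which depends only on $n$, $m$ and $C_*$, and absorb it in the constants from now on.

\smallskip
\emph{Step 4: the case $k=0$.} Now $z_0=D^2u(0,0)$ has norm $1$. Let $w=u-\frac12\langle z_0x,x\rangle$. We have
$$
WT^{ij}=-\lambda u_{ij}-(\gamma-\lambda)u_{ij}+O(|Du|)\,,\qquad|\AAA|=|D^2u|+O(|Du|)\,.
$$
As $|\AAA|\leq1$, the first inequality of~\eqref{norm} gives
\begin{align*}
|(\gamma-\lambda)D^2u|&\leq\bigl|G'(|\AAA|)-\lambda|\AAA|\bigr|+C|Du|\\
&\leq\eta(|z_0|-|D^2u|)+C|Du|\leq\eta|D^2w|+C|Du|\,.
\end{align*}
Therefore, by~\eqref{tilt}--\eqref{Pbound}, $w$ satisfies the hypotheses of Lemma~\ref{key} with $N=C$.

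We can thus choose $r_*>0$, depending only on $n$, $m$ and $C_*$, such that $\|D^2w\|_{r_*}\leq1/8$ and $W^3\leq3/2$ on $Q_{r_*}$. By Chebyshev's inequality, $|D^2u|\geq3/4$ on at least half of $Q_{r_*}$, and there $|\AAA|\geq1/2$. So at some time the set $\Omega=\{|\AAA|\geq1/2\}$ has measure $\mu(\Omega)\geq|B_{r_*}|/2$.

On the other hand, \eqref{norm} implies $G'\geq\lambda/8$ on $[1/4,1]$, hence $G\geq\lambda/32$ on $[1/2,1]$. It follows that $\lambda\mu(\Omega)\leq32\varepsilon_0$. By~\eqref{A2m} also $\kappa\mu(\Omega)\leq C\varepsilon_0$. Adding, $\mu(\Omega)\leq C\varepsilon_0$, a contradiction if $\varepsilon_0$ is small.
\end{proof}

\section{Long Time Existence of the Flow}

Let $m\geq2$ and $\beta>0$. Suppose that $G$ is admissible, or that $G$ is constant and $2m>n$. In both cases there are linear levels $R_j\to\infty$ with $\Theta_jR_j^{2-n}\to\infty$. Any given smooth initial immersion satisfies~\eqref{hyp} for large $j$. Hence $|\AAA|\leq R_j$ on the whole interval of existence.

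From here the integral estimates of~\cite[Sec.~7]{Ma} apply, in a simpler form. Call \emph{remainder of degree $d$} a sum of terms $\Phi(\AAA)*\nabla^{i_1}\AAA*\dots*\nabla^{i_l}\AAA$, with $\Phi$ smooth and $\sum i_a\leq d$. By~\eqref{evol}, \eqref{first} and Simons' identity,
$$
\partial_t\nabla^k\AAA=-2\beta(-\Delta)^{m+1}\nabla^k\AAA+\text{remainder of degree }k+2m\,.
$$
The potential contributes terms of degree $k+4$, and $k+4\leq k+2m$ because $m\geq2$. With $s=k+m$, we obtain
$$
\frac d{dt}\int_M|\nabla^k\AAA|^2\,d\mu+4\beta\int_M|\nabla^{s+1}\AAA|^2\,d\mu=\int_M\text{remainder of degree }2s\ d\mu\,.
$$
After integrations by parts, no factor on the right carries more than $s$ derivatives. The curvature and the area are bounded, so H\"older's inequality and the first inequality of~\eqref{ham} bound the right side by $C(1+\|\nabla^s\AAA\|_{L^2}^2)$. By the second one, $\|\nabla^s\AAA\|_{L^2}^2+\|\nabla^k\AAA\|_{L^2}^2\leq\varepsilon\|\nabla^{s+1}\AAA\|_{L^2}^2+C_\varepsilon$. We conclude that
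$$
\frac d{dt}\|\nabla^k\AAA\|_{L^2}^2\leq-\|\nabla^k\AAA\|_{L^2}^2+C_k\,.
$$
All the derivatives of $\AAA$ are therefore uniformly bounded in $L^2$. They are also bounded pointwise, since bounds on the area and on $\HHH$ control the Sobolev constants~\cite[Prop.~6.3]{Ma}. If the maximal time were finite, these bounds would make $\varphi_t$ converge smoothly to an immersion, as shown at the end of~\cite[Sec.~7]{Ma}, and the flow could be restarted. We have proved our main result.

\begin{teo}\label{main}
Let $n\geq1$, $m\geq2$ and $\beta>0$. Suppose that $G$ is admissible, or that $G$ is constant and $m>[n/2]$. Then for every smooth immersion $\varphi_0:M\to\R^{n+1}$ the gradient flow of
$$
\FF(\varphi)=\int_M\beta\,|\nabla^m\nu|^2+G(|\AAA|)\,d\mu
$$
has a unique smooth solution starting from $\varphi_0$, defined for all $t\geq0$, and
\begin{equation}\label{unif}
\sup_{t\geq0}\,\max_M|\nabla^k\AAA|<\infty\qquad\text{for every }k\geq0\,.
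\end{equation}
\end{teo}

The second alternative is Mantegazza's theorem for $m\geq2$.

\section{Convergence}

Consider a global smooth solution satisfying~\eqref{unif}. We allow here also the case $\beta=0$, $G''>0$, in which we put $m=1$. By~\eqref{energy} there are times $t_j\to\infty$ at which $\|\EEE\|_{L^2}\to0$. By the compactness theorem for immersions with bounded area and bounded derivatives of the curvature~\cite{La,Br}, a subsequence of $\varphi_{t_j}$ converges smoothly, up to translations and reparametrizations, to a critical point $\psi$.

Suppose that $G$ is analytic. We follow the method of Simon~\cite{Si}, as used in~\cite{MP}, and rely on the following form of a theorem of Chill~\cite{Ch} (see~\cite[Prop.~4.1]{MP}). Let $X\hookrightarrow Y$ be Banach spaces and let $\mathcal E$ be analytic near its critical point $0\in X$. Suppose that $\delta\mathcal E$ is analytic with values in $Y^*$, and that $\delta^2\mathcal E(0):X\to Y^*$ is Fredholm of index zero. Then $|\mathcal E(u)-\mathcal E(0)|^{1-a}\leq C\|\delta\mathcal E(u)\|_{Y^*}$ near $0$, for some $a\in(0,1/2]$.

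We take $\mathcal E(u)=\FF(\psi+u\nu_\psi)$, $X=W^{2m+2,q}$ and $Y^*=L^q$, with $q>\max\{n,2\}$. The operator $\delta\mathcal E$ is affine in the derivatives of order $2m+2$ and analytic in the lower ones, which are continuous. So it is analytic from $X$ to $L^q$. Its linearization is elliptic and formally self--adjoint, hence Fredholm of index zero.

Let $\Phi(t)=\FF(\varphi_t)-\FF(\psi)$. We may assume $\Phi>0$, since otherwise the flow is eventually stationary. Starting at $t_j$, and after a fixed translation, write the hypersurfaces as normal graphs $u(t)$ over $\psi$, for as long as $\|u(t)\|_X$ stays below a small constant. By~\eqref{unif}, $u$ and $\EEE$ are uniformly bounded in every $C^k$. By interpolation, $\|\EEE\|_{L^q}\leq C_b\|\EEE\|_{L^2}^b$ for every $b<1$. Choosing $b>1-a$, we get $\Phi^{1-a'}\leq C\|\EEE\|_{L^2}$ for some $a'\in(0,1)$. Hence
$$
-\frac d{dt}\Phi^{a'}=a'\Phi^{a'-1}\|\EEE\|_{L^2}^2\geq c\|\EEE\|_{L^2}\geq c\|u_t\|_{L^2}\,,
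$$
and $\|u(t)-u(t_j)\|_{L^2}\leq C\Phi(t_j)^{a'}$. For large $j$, interpolation shows that $\|u(t)\|_X$ never reaches the threshold. Then $\|u_t\|_{L^2}$ is integrable up to $t=\infty$, and $u(t)$ converges in $L^2$, hence in every $C^k$.

\begin{teo}\label{conv}
If $G$ is analytic, every global solution satisfying~\eqref{unif} converges smoothly as $t\to\infty$, up to reparametrizations, to a critical point of $\FF$. This applies in particular to all the flows of Theorem~\ref{main} with the potential~\eqref{example}.
\end{teo}

\section{Flows of Fourth Order}

In this section $G''>0$, so that $\mathcal H$ is positive definite, and we study the flow of $\int_MG(|\AAA|)\,d\mu$. We need one identity, valid for $m=2$ and $\beta\geq0$. Multiplying~\eqref{first} by $\HHH$, integrating by parts and using Simons' identity,
\begin{equation}\label{gradA}
\int_M\mathcal H(\nabla_k\AAA,\nabla^k\AAA)+2\beta(\Delta\HHH)^2\,d\mu=\int_M(\EEE-Z)\HHH+T*\qol^3_3\,d\mu\,.
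\end{equation}

\subsection{Arbitrary Dimension}

A \emph{$C^{1,1}$ solution} is a family of $C^{1,1}$ immersions $\varphi_t$, $t\geq0$, taken up to reparametrization, with the following property. Every compact time interval is a finite union of closed intervals $I$ on which $\varphi_t=\psi+u(\cdot,t)\nu_\psi$, where $\psi$ is a smooth immersion,
$$
|u||\AAA_\psi|<1\,,\qquad u\in L^\infty(I;W^{2,\infty})\,,\qquad u_t\in L^2(M\times I)\,,
$$
and for almost every $t\in I$
\begin{equation}\label{weakeq}
\int_MV\phi\,d\mu=\int_MT^{ij}\nabla_i\nabla_j\phi-Z_0\phi\,d\mu\qquad\text{for all }\phi\in W^{2,2}(M)\,.
\end{equation}
This equation is invariant under $C^{1,1}$ reparametrizations, so it does not depend on the choice of $\psi$.

\begin{teo}\label{weak}
Let $n\geq1$ and let $G$ be admissible, with $G''>0$. Every smooth immersion $\varphi_0$ is the initial value of a unique $C^{1,1}$ solution, defined for all $t\geq0$. Its curvature is bounded uniformly in time.
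\end{teo}

\begin{proof}
\emph{Existence.} Let $\varphi^\beta$ be the flows of Theorem~\ref{main} with $m=2$ and $\beta\in(0,1]$, all starting from $\varphi_0$. Since $\Theta_j\geq\Lambda_j$, condition~\eqref{hyp} holds at a level $R$ independent of $\beta$. By~\eqref{concl},
$$
|\AAA|\leq R\,,\qquad\beta|\nabla\AAA|^2+\beta|\nabla^2\AAA|\leq C\,,
$$
so $|Z|\leq C$. Then~\eqref{gradA} and~\eqref{energy} give
\begin{equation}\label{L2grad}
\int_0^t\!\!\int_M|\nabla\AAA|^2+\beta(\Delta\HHH)^2\,d\mu\,ds\leq C(1+t)\,,
\end{equation}
with $C$ independent of $\beta$.

By Lemma~\ref{graph}, rescaled, the hypersurfaces move by at most $C|t-t'|^\alpha$ in $C^1$, in graph charts of uniform size. So there are $c,t_*>0$, independent of $\beta$, with the following property. If at some time $\varphi^\beta$ is a normal graph over a smooth $\psi$ with $|\AAA_\psi|\leq R$ and $R|u|+|\nabla u|\leq c$, then it remains a normal graph, with $R|u|+|\nabla u|\leq1/2$, for a further time $t_*$.

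On $[0,t_*]$ we take $\psi=\varphi_0$. The functions $u^\beta$ are bounded in $L^\infty W^{2,\infty}\cap H^1L^2\cap L^2W^{3,2}$. Along a sequence $\beta\to0$ they converge in $C^0C^1$ and, by interpolation, in $L^2W^{2,2}$. Their time derivatives converge weakly. For smooth $\phi$, the flow $\varphi^\beta$ satisfies~\eqref{weakeq} with the additional terms
$$
-\beta\int_M2\Delta\HHH\,\Delta\phi+\phi\,\qol_3^5\,d\mu\,.
$$
After one integration by parts, $|\int\phi\,\qol_3^5\,d\mu|\leq C_\phi\int(1+|\nabla\AAA|^2)\,d\mu$. By~\eqref{L2grad} the additional terms tend to zero in $L^1(0,t_*)$, so the limit solves~\eqref{weakeq}.

At time $t_*$ the sequence converges in $C^1$. We can thus take one of its members as the new $\psi$ for all the later ones, and repeat the argument on $[t_*,2t_*]$. A diagonal sequence gives a global solution with $|\AAA|\leq R$.

\smallskip
\emph{Uniqueness.} Solutions are continuous in time with values in $C^1$. So two solutions which agree at some time are, for a while, normal graphs over the same $\psi$. We use the unknown $U=\int_0^u\det(\mathrm{Id}+s\AAA_\psi)\,ds$, for which $V\,d\mu=U_t\,d\mu_\psi$. Writing $D$ for the connection of $\psi$, equation~\eqref{weakeq} becomes
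$$
\int_MU_t\phi+a\cdot D^2\phi+b\cdot D\phi+c\,\phi\,d\mu_\psi=0\,,
$$
where $a,b,c$ are smooth functions of $(x,U,DU,D^2U)$ and $a=-\frac{d\mu}{d\mu_\psi}T$. We have $h_{ij}=-\varrho\,D_iD_jU+f_{ij}$, where $\varrho>0$ and $f_{ij}$ depend only on $(x,U,DU)$. Hence the derivative of $a$ with respect to $D^2U$ is a positive multiple of $\mathcal H$. Testing the difference of the two equations with $w=U_1-U_2$, we get
$$
\frac d{dt}\|w\|_{L^2}^2+C^{-1}\|D^2w\|_{L^2}^2\leq C\|w\|_{W^{2,2}}\|w\|_{W^{1,2}}\,.
$$
Interpolation and Gronwall's lemma give $w=0$.
\end{proof}

\subsection{Surfaces}

In dimension two we can do without linear levels. We first bound the velocity, as Ne\v cas and \v Sver\'ak~\cite{NS} do for second order systems, and then treat each time slice as an elliptic problem. For critical points, hole--filling and the borderline Sobolev embedding are used in~\cite{KLL}. Logarithmic arguments like our last one are familiar in two--dimensional regularity theory, see~\cite{FS}.

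\begin{teo}\label{surf}
Let $n=2$, $p>2$, and suppose that $G''(s)$ is comparable with $(1+s^2)^{p/2-1}$, for instance $G=(1+s^2)^{p/2}$. For every smooth initial immersion, the gradient flow of $\int_MG(|\AAA|)\,d\mu$ is smooth for all time and satisfies~\eqref{unif}. If $G$ is analytic, it converges smoothly, up to reparametrizations, to a critical point.
\end{teo}

\begin{proof}
The constants below depend only on $G$ and $\varphi_0$. The area and $\|\AAA\|_{L^p}$ are bounded. By Langer's theorem~\cite{La}, around each point the surface is a graph over a disc $B_\rho$ of its tangent plane, with $\rho$ uniform, $|Du|\leq1$ and $\|D^2u\|_{L^p}\leq C$. A bounded number of such graphs of half the size cover $M$. Since $\Gamma$ is bounded in $L^p$ with $p>2$, the Euclidean inequalities
$$
\|f\|_{L^4}^2\leq C\|f\|_{L^2}\|f\|_{W^{1,2}}\,,\quad\|f\|_{L^\infty}^2\leq C\|f\|_{L^2}\|f\|_{W^{2,2}}\,,\quad\|\nabla f\|_{L^4}^2\leq C\|f\|_{L^2}^{1/2}\|f\|_{W^{2,2}}^{3/2}
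$$
hold on $M$ with uniform constants. We set
$$
\omega=(1+|\AAA|^2)^{\frac p2-1}\,,\quad\Psi=(1+|\AAA|^2)^{\frac p4}\,,\quad X=\int_M\omega|\nabla\AAA|^2+\Psi^{2+\frac4p}\,d\mu\,,\quad y=\int_MV^2\,d\mu\,.
$$

\emph{Step 1: the velocity.} We have $\|\Psi\|_{L^2}\leq C$ and $\|\Psi\|_{W^{1,2}}^2\leq CX$. By H\"older's inequality and the first inequality above, $\int\Psi^{2+4/p}\,d\mu\leq CX^{2/p}$. So~\eqref{gradA} gives $X\leq Cy^{1/2}+CX^{2/p}$, that is,
\begin{equation}\label{Xy}
X\leq C(1+y^{1/2})\,.
\end{equation}
For $\phi$ independent of time, $\int\EEE\phi\,d\mu=\int(Z_0\phi-T^{ij}\nabla_i\nabla_j\phi)\,d\mu$. We differentiate this identity in time and then put $\phi=\EEE=-V$. The left side becomes $\frac12y'+\frac12\int\HHH V^3\,d\mu$. By~\eqref{evol},
$$
|\partial_tT+\mathcal H\nabla^2V|\leq C\Psi^2|V|\,,\qquad|\partial_tZ_0|\leq C\Psi^2(|\nabla^2V|+|\AAA|^2|V|)\,,
$$
and $|\partial_t\Gamma|\leq C(|\AAA||\nabla V|+|V||\nabla\AAA|)$. Using Young's inequality and $\Psi^4/\omega=\Psi^{2+4/p}$, we get
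$$
y'+c\int_M\omega|\nabla^2V|^2\,d\mu\leq C\int_M\bigl(\Psi^{2+\frac4p}+\omega|\nabla\AAA|^2+|\AAA||V|\bigr)V^2+\Psi^2|\nabla V|^2\,d\mu\,.
$$
The right side is at most
$$
C(X+y^{1/2})\,y^{1/2}\|V\|_{W^{2,2}}+CX^{1/2}y^{1/4}\|V\|_{W^{2,2}}^{3/2}\,.
$$
Since $\omega\geq1$ and $\|V\|^2_{W^{2,2}}\leq C(\|\nabla^2V\|_{L^2}^2+y)$, Young's inequality and~\eqref{Xy} give $y'\leq Cy(1+y)$. By~\eqref{energy}, $\int y\,dt\leq C$. Hence $\log(1+y)$ is uniformly bounded, and so are $y$ and $X$.

\smallskip
\emph{Step 2: a modulus of continuity.} Fix a time, let $R=\max\{2,\max_M|\AAA|\}$, and work in one of the charts. By~\eqref{divdiv},
$$
\partial_i\partial_j(WT^{ij})+\partial_i(W\Gamma^i_{jk}T^{jk})=W(Z_0-\EEE)\,.
$$
Differentiating, we see that $v=\partial_ku$ solves
$$
\partial_i\partial_j(\mathcal H^{ijab}v_{ab})=\partial_i\partial_jf^{ij}+\partial_kf\,,\qquad c\leq\mathcal H\leq CR^{p-2}\,,\qquad\|f^{ij}\|_{L^\infty}+\|f\|_{L^2}\leq CR^{p+1}\,.
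$$
Let $I(r)=\int_{B_r(x)}|D^2v|^2$, for $x\in B_{\rho/2}$ and $r\leq\rho/2$. By Step 1 and~\eqref{mono}, $I(\rho/2)\leq CR^4$.

For $r\leq\rho/4$ we test the equation with $\zeta^4(v-l)$. Here $\zeta$ is a standard cutoff between $B_r(x)$ and $B_{2r}(x)$, and $l$ is the affine function such that $v-l$ and its gradient have mean zero on the annulus between them. By Poincar\'e's inequality,
$$
D^2(\zeta^4(v-l))=\zeta^4D^2v+\zeta^2Y\,,\qquad\|Y\|_{L^2}^2\leq C(I(2r)-I(r))\,.
$$
The right side of the equation contributes at most $CR^{p+1}r\,\|D^2(\zeta^4(v-l))\|_{L^2}$. The Cauchy--Schwarz inequality for the form $\mathcal H$ then gives
$$
I(r)\leq CR^{p-2}\bigl(I(2r)-I(r)\bigr)+CR^{2p+2}r^2\,.
$$
Adding $CR^{p-2}I(r)$ to both sides and iterating, we get $I(r)\leq CR^{2p+2}r^{2\sigma}$ with $\sigma=cR^{2-p}$. By Morrey's lemma,
\begin{equation}\label{holder}
|D^2u(x)-D^2u(x')|\leq C\sigma^{-1}R^{p+1}|x-x'|^\sigma\qquad\text{in }B_{\rho/4}\,.
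\end{equation}

\emph{Step 3: conclusion.} Suppose $R>2$ and center the chart at a maximum point of $|\AAA|$. By~\eqref{holder}, $|D^2u|\geq3R/4$, and hence $|\AAA|\geq R/4$, on a disc $B_r$ with $\log(1/r)\leq CR^{p-2}\log R$. In two dimensions the mean of $\Psi$ on $B_r$ is at most $C\|\Psi\|_{W^{1,2}}(1+\log(1/r))^{1/2}$. So $R^p\leq CR^{p-2}\log R$, and $R$ is uniformly bounded.

Now~\eqref{holder} is a uniform H\"older estimate. On the cylinders of Lemma~\ref{graph}, which after rescaling have uniform size, $v=\partial_ku$ solves a uniformly parabolic fourth order equation in divergence form. Its coefficients and data are bounded in $L^\infty_tC^\sigma_x$. The interior Schauder estimate for such equations~\cite{DZ} bounds $D^2v$ in $L^\infty_tC^\sigma_x$ on smaller cylinders. Differentiating repeatedly we obtain~\eqref{unif} on the interval of existence, and the flow is global as in Theorem~\ref{main}. The last statement follows from Theorem~\ref{conv}.
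\end{proof}

\section{Some Remarks and Open Problems}

\subsection{The Growth of the Potential}

The exponent $n$ is the natural threshold. Suppose that $2m\leq n$ and that $(G(s)-1)/s^n$ is nonincreasing for large $s$, as for $G=1+s^p$ with $p\leq n$. The sphere of radius $r$ has energy
$$
c\,\beta r^{n-2m}+|\mathbb S^n|\,r^nG(\sqrt n/r)\,,
$$
whose derivative is at least $n|\mathbb S^n|r^{n-1}$ for small $r$. Small spheres therefore satisfy $r'\leq-n/r$ and collapse in finite time. By Proposition~\ref{exist}(3), for $n\geq3$ an arbitrarily slowly diverging factor in front of $s^n$ leaves room for an admissible potential. Similarly, Theorem~\ref{surf} fails for $G=1+s^2$.

\subsection{Smoothing Terms}

Let $G$ be admissible for $m=2$. Theorem~\ref{main} applies to
$$
\int_Ma+b|\AAA|^2\,d\mu+\varepsilon\int_M|\nabla^2\nu|^2+G(|\AAA|)\,d\mu
$$
for all $a,b\geq0$ and $\varepsilon>0$. In the terminology of~\cite[Sec.~9.3]{Ma}, the area and the energy $\int|\AAA|^2\,d\mu$ thus have a smoothing term of order six in every dimension. We have not studied the limit $\varepsilon\to0$.

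\subsection{Exact Powers and Order Four}

For $2m\leq n$ our proof needs the linear levels. The function $1+s^p$ has none, unless $p$ is close to $2$. We do not know whether Theorem~\ref{main} holds for this potential when $p>n\geq2m$.

We also do not know whether the solutions of Theorem~\ref{weak} are smooth when $n\geq3$. Their curvature is bounded, but at points where it lies between two levels the equation is not close to a linear one. A positive answer would lower the order from six to four, the least possible for a strictly convex function of the curvature.

\end{document}
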